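\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\HW}{C_{\mathrm{HW}}}
\newcommand{\avg}[1]{\left\langle #1 \right\rangle}

\begin{document}

\title{Beyond the Holevo-Werner Bound by\\ Modulo-Lattice Folding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The quantum capacity of a Gaussian channel with thermal noise is unknown. Its standard lower bound, due to Holevo and Werner, is approached by thermal inputs of growing energy. In this work we fold one quadrature of such an input modulo a lattice, in a way that resembles the analog modulation of Kochman and Zamir, and obtain a strictly higher rate over an explicit range of parameters. For attenuators and amplifiers at every positive temperature, and for the additive-noise channel, this range contains the point where the bound vanishes. Hence that point is never the threshold of quantum communication. For additive noise the bound is loose at every variance above $1/\sqrt 8$, and a Gottesman-Kitaev-Preskill code of dimension four supports a positive rate beyond the variance $1/e$. The gains are small, and the value of the capacity remains open.
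\end{abstract}

\vspace{3mm}
\textbf{keywords:} quantum capacity, bosonic Gaussian channel, modulo-lattice modulation, side information, coherent information, GKP codes.

\section{Introduction}

Consider the transmission of quantum information over one bosonic mode, with quadratures satisfying $[q,p]=i$. Write $W(\xi)=e^{i(\xi_1q+\xi_2p)}$. The phase-insensitive Gaussian channel $\Phi$, with gain $\tau>0$ and noise variance $y\ge|1-\tau|/2$, is defined by
\begin{equation}\label{channel}
\tr[\Phi(\rho)W(\xi)]=\tr[\rho\,W(\sqrt\tau\,\xi)]\;e^{-y|\xi|^2/2}.
\end{equation}
It is an attenuator if $\tau<1$ and an amplifier if $\tau>1$. In both cases we put $y=|1-\tau|(N+\frac12)$, where $N$ is the mean number of thermal photons in the environment. For $\tau=1$ it is the additive-noise channel, which displaces $q$ and $p$ by independent Gaussian variables of variance $y$. We denote by $C$ the quantum capacity of $\Phi$, with no energy constraint and no side channels. Rates are in nats.

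Holevo and Werner \cite{HW} showed that $C\ge\HW$, where
\begin{equation}\label{hw}
\HW=\begin{cases}\displaystyle\log\frac{\tau}{|1-\tau|}-g(N), & \tau\ne1,\\[2mm]
-\log(ey), & \tau=1,\end{cases}
\end{equation}
and $g(N)=(N+1)\log(N+1)-N\log N$. In the special case $N=0$, the capacity equals $\max(\HW,0)$ \cite{Wolf}. With thermal noise the known upper bounds \cite{PLOB,Rosati,Fanizza} do not meet \eqref{hw}. This leaves two long-standing questions: whether \eqref{hw} is the capacity, and whether quantum communication stops where \eqref{hw} vanishes.

For the additive-noise channel the second question concerns the variance $1/e$. The lattice codes of Gottesman, Kitaev and Preskill (GKP) \cite{GKP} attain $\HW$ at a discrete set of variances \cite{HP}. Numerical studies of concatenated GKP codes found thresholds very close to $1/e$ \cite{Fukui,LinNoh}, whereas the capacity is known to vanish only for $y\ge1/2$.

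In this work we answer both questions in the negative, for attenuators and amplifiers at every $N>0$ and for the additive-noise channel. We prove that $C>\HW$ whenever $\HW$ is below an explicit positive margin, and that $C$ remains positive past the zero of $\HW$.

The tool is a folding operation that resembles the modulo-lattice modulation (MLM) of Kochman and Zamir \cite{KZ}. There, an analog source $S=Q+J$ is scaled and reduced modulo a lattice. A decoder that knows $J$ removes it regardless of its power, so the performance depends only on the unknown part $Q$. The scheme fails when the signal overflows the lattice cell. We fold a quadrature of the reference system that purifies the channel input. The variance of that quadrature must grow without bound to approach \eqref{hw}, but the channel output reveals all of it except for a part $Q$ of bounded variance. Folding therefore changes the rate by two terms that stay finite. One is a loss, which measures how far the folded $Q$ is from uniform. The other is a gain, which behaves like an overflow probability. Both vanish as the scaling factor grows, and we find when the loss vanishes faster.

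That degenerate codes can beat the rate of a maximally mixed input was discovered for qubit channels by Shor and Smolin; see \cite{DSS}. The gain here is of the same nature. Modulo-lattice operations on analog quantum signals appear in \cite{GKP,NGJ}, and the near-uniformity of a folded Gaussian variable was used for key generation in \cite{LLB}. The improvement over thermal inputs in \cite{NPJ} requires an energy constraint, and does not exceed \eqref{hw}. The closest work is a recent preprint of Mele et al.\ \cite{Mele}, which certifies numerically that few-photon non-Gaussian inputs give positive rates for certain attenuators with $\HW\le0$, for example at $N=1$.\footnote{We quote \cite{Mele} from memory and have not been able to check its statement. As we recall it, its threshold is better than ours at the parameters that it treats.} Our result is analytic. It covers all temperatures, the amplifier and the additive-noise channel, and it includes an explicit range in which $\HW$ is positive.

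Section~\ref{sec_back} collects the facts that we need about Gaussian states and relative entropy. Section~\ref{sec_mlm} describes the scheme and proves the main result. Section~\ref{sec_add} treats the additive-noise channel with a sharp modulo operation and gives a numerical bound. Section~\ref{sec_disc} discusses what remains open.

\section{Background: Gaussian States and Their Perturbations}\label{sec_back}

Let $H$ denote the von Neumann entropy. If $\psi$ is a purification of $\rho$, the coherent information is
\[
I_c(\rho)=H(\Phi(\rho))-H\bigl((\mathrm{id}\otimes\Phi)(\psi)\bigr).
\]
By the quantum coding theorem \cite{Devetak,WildeQi},
\begin{equation}\label{lsd}
C\ge I_c(\rho)\quad\text{for every state $\rho$ of finite mean energy.}
\end{equation}

For $\nu>1/2$, let $\gamma_\nu$ be the thermal state with quadrature variance $\nu$. It is proportional to $e^{-\vartheta\hat n}$, where $\hat n$ is the photon number, and
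\begin{equation}\label{nubar}
\nu=\tfrac12\coth\tfrac\vartheta2,\qquad
\bar\nu:=\sqrt{\nu^2-\tfrac14}=\frac1{2\sinh(\vartheta/2)},\qquad
\nu-\bar\nu=\tfrac12\tanh\tfrac\vartheta4 .
\end{equation}
Its standard purification $\psi_\nu$, on a reference mode $R$ and the input mode, is the two-mode squeezed vacuum. Since $q$ is symmetric in the photon-number basis, $\tr_R[f(q_R)\psi_\nu]=\sqrt{\gamma_\nu}f(q)\sqrt{\gamma_\nu}$ for bounded $f$. The characteristic function of $\psi_\nu$ then gives
\begin{equation}\label{cf}
\tr\left[\sqrt{\gamma_\nu}\,e^{iuq}\sqrt{\gamma_\nu}\,W(\xi)\right]
=\exp\left(-\tfrac\nu2\left(u^2+|\xi|^2\right)-\bar\nu u\xi_1\right).
\end{equation}

From now on we assume that $y>|1-\tau|/2$. The channel maps $\gamma_\nu$ to $\gamma_{\nu'}$, with $\nu'=\tau\nu+y$. The joint state $\Omega=(\mathrm{id}\otimes\Phi)(\psi_\nu)$ is Gaussian. A two-mode squeezing of some strength $r$ brings it to the form
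\begin{equation}\label{normal}
\Omega=\gamma_{\nu_1}\otimes\gamma_{\nu_2},\qquad q_R=q_1\cosh r+q_2\sinh r .
\end{equation}
Appendix~\ref{app_limit} computes these parameters, checks that $\nu_1,\nu_2>1/2$, and recovers the limit $I_c(\gamma_\nu)\to\HW$ as $\nu\to\infty$.

Let $\sigma$ be a state with eigenvalues $\omega_j>0$, and let $A$ be a Hermitian operator with $\|A\|\le1$ and matrix elements $A_{jk}$ in the eigenbasis of $\sigma$. Define
\[
\sigma[A]=\sqrt\sigma\,(1+A)\sqrt\sigma,\qquad
F_\sigma(A)=\sum_{j,k}\frac{2\omega_j\omega_k}{\omega_j+\omega_k}|A_{jk}|^2 .
\]
We write $D(\rho\|\sigma)=\tr\rho(\log\rho-\log\sigma)$, also when $\rho$ is not normalized. The following is a form of the standard comparison between relative entropy and quantum $\chi^2$-divergences. It is proved in Appendix~\ref{app_chi}.

\begin{prop}\label{prop_chi}\textbf{(Relative entropy of a perturbation)}
\[
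\tfrac18F_\sigma(A)\;\le\;D(\sigma[A]\,\|\,\sigma)-\tr\sigma A\;\le\;\tr\sigma A^2 .
\]
\end{prop}

\section{Modulo-Lattice Quantum Coding}\label{sec_mlm}

We now describe the scheme. The encoder prepares $\psi_\nu$ and treats $S=q_R$ as an analog source. It measures only the folded value
\begin{equation}\label{mlm}
M=[\beta S+U]\bmod\Lambda,\qquad\Lambda=2\pi\mathbb Z,
\end{equation}
where $\beta>0$ is a scaling factor and $U$ is independent noise with density $(1+\cos u)/2\pi$ on the basic cell. In operator terms, let
\[
A_m=\cos(\beta q_R-m),\qquad 0\le m<2\pi .
\]
The outcome $m$ applies $\sqrt{1+A_m}$ to the reference. It leaves the channel input in the state $\rho_m=\tilde\rho_m/w_m$, where
\begin{equation}\label{input}
\tilde\rho_m=\gamma_\nu[\cos(\beta q-m)],\qquad w_m=\tr\tilde\rho_m=1+e^{-\nu\beta^2/2}\cos m .
\end{equation}
We denote the uniform average over $m$ by $\avg{\cdot}$. Then $\avg{\tilde\rho_m}=\gamma_\nu$ and $\avg{w_m}=1$. Since $\tilde\rho_m\le2\gamma_\nu$, each $\rho_m$ has finite mean energy.

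The performance is governed by two variances:
\begin{equation}\label{variances}
\sigma_Q^2=\frac y\tau,\qquad
\sigma_E^2=\frac{y+\sqrt{y^2-(1-\tau)^2/4}}{2\tau}.
\end{equation}
The first is the variance of the part of $S$ that is unknown given the output quadrature, in the limit $\nu\to\infty$. The second sets the overflow exponent.

\begin{theorem}\label{thm_any}\textbf{(Rate of the scheme with any scaling)}
For every channel \eqref{channel} with $y>|1-\tau|/2$ and every $\beta>0$,
\begin{equation}\label{rate}
C\;\ge\;\HW+\frac1{16}\sqrt{\frac{2\pi}{\pi^2+\beta^2/\sigma_E^2}}\;e^{-\beta^2/(8\sigma_E^2)}-\frac12\,e^{-\beta^2\sigma_Q^2}.
\end{equation}
\end{theorem}

Taking $\beta$ large yields our main result. Define the margin
\[
\Gamma(N)=\log\left[\left(\sqrt{N+1}+\sqrt N\right)\sqrt{2N+1}\right]-g(N).
\]

\begin{theorem}\label{thm_main}\textbf{(Suboptimality of the Holevo-Werner bound)}
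\begin{enumerate}
\item For every $N>0$ we have $\Gamma(N)>0$, and every attenuator or amplifier with $0\le\HW<\Gamma(N)$ satisfies $C>\HW$.
\item The additive-noise channel satisfies $C>\HW$ for all $y>1/\sqrt8$.
\item For every $N>0$ there are attenuators and amplifiers with $\HW<0<C$. There are also additive-noise channels with $\HW<0<C$.
\end{enumerate}
\end{theorem}

We prove Theorem~\ref{thm_any} through two lemmas. The first shows that the known part of the source drops out, as it does in the equivalent channel of \cite{KZ}.

\begin{lemma}\label{lem_rx}\textbf{(Equivalent modulo channel)}
The channel output is
\begin{equation}\label{equiv}
\Phi(\tilde\rho_m)=\gamma_{\nu'}[a\cos(\beta'q-m)],
\end{equation}
where $\beta'=\beta\sqrt\tau\,\bar\nu/\bar\nu'$ and $a=\exp\left(-\frac12(\nu\beta^2-\nu'\beta'^2)\right)$. As $\nu\to\infty$, we have $a\to e^{-\beta^2\sigma_Q^2/2}$. For all large $\nu$,
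\begin{equation}\label{loss}
\avg{D(\Phi(\tilde\rho_m)\,\|\,\gamma_{\nu'})}\le a^2/2 .
\end{equation}
\end{lemma}

\begin{IEEEproof}
By \eqref{channel} and \eqref{cf}, the characteristic function of $\Phi(\sqrt{\gamma_\nu}e^{\pm i\beta q}\sqrt{\gamma_\nu})$ is
\[
\exp\left(-\tfrac\nu2\beta^2-\tfrac{\nu'}2|\xi|^2\mp\sqrt\tau\,\bar\nu\beta\xi_1\right).
\]
By \eqref{cf} again, this is the characteristic function of $a\sqrt{\gamma_{\nu'}}e^{\pm i\beta'q}\sqrt{\gamma_{\nu'}}$. A trace-class operator is determined by its characteristic function, so \eqref{equiv} follows by linearity. Next,
\[
\frac{\nu\beta^2-\nu'\beta'^2}{\beta^2}
=\nu-\frac{\tau\bar\nu^2}{\nu'}+O(1/\nu)
=\frac{\nu y+\tau/4}{\tau\nu+y}+O(1/\nu)\;\longrightarrow\;\sigma_Q^2 .
\]
In particular $a<1$ for large $\nu$. Apply the upper bound of Proposition~\ref{prop_chi} with $A=a\cos(\beta'q-m)$. Since $\avg A=0$ and $\avg{A^2}=a^2/2$, we obtain \eqref{loss}.
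\end{IEEEproof}

The second lemma bounds the information that the environment holds about $M$.

\begin{lemma}\label{lem_env}\textbf{(Overflow term)}
Let $E=\beta^2\left[(\nu_1-\bar\nu_1)\cosh^2r+(\nu_2-\bar\nu_2)\sinh^2r\right]$. Then
\begin{equation}\label{gain}
\avg{D(\Omega[A_m]\,\|\,\Omega)}\ge\frac1{16}\sqrt{\frac{2\pi}{\pi^2+8E}}\;e^{-E}.
\end{equation}
As $\nu\to\infty$, we have $E\to\beta^2/(8\sigma_E^2)$.
\end{lemma}

\begin{IEEEproof}
Let $\omega_j$ be the eigenvalues of $\Omega$, and let $V=e^{i\beta q_R}$. In the eigenbasis of $\Omega$,
\[
\avg{|(A_m)_{jk}|^2}=\tfrac14\left(|V_{jk}|^2+|V_{kj}|^2\right).
\]
We use the Fourier transform
\begin{equation}\label{sech}
\int_{-\infty}^\infty x^{it}\sech(\pi t)\,dt=\frac{2\sqrt x}{1+x},\qquad x>0,
\end{equation}
with $x=\omega_k/\omega_j$. It gives
\begin{equation}\label{Favg}
\avg{F_\Omega(A_m)}=\sum_{j,k}\frac{\omega_j\omega_k}{\omega_j+\omega_k}|V_{jk}|^2
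=\frac12\int_{-\infty}^\infty G(t)\sech(\pi t)\,dt,
\end{equation}
where
\[
G(t)=\sum_{j,k}\sqrt{\omega_j\omega_k}\,|V_{jk}|^2\left(\frac{\omega_k}{\omega_j}\right)^{it}
=\tr\left[\sqrt\Omega\,V\sqrt\Omega\;\Omega^{it}V^\dagger\Omega^{-it}\right].
\]
The sum converges absolutely, because $\sqrt{\omega_j\omega_k}\le(\omega_j+\omega_k)/2$ and $V$ is unitary.

By \eqref{normal}, $V=e^{iu_1q_1}\otimes e^{iu_2q_2}$ with $u_1=\beta\cosh r$ and $u_2=\beta\sinh r$. Hence $G$ factors over the two modes. In a thermal mode, $\gamma_\nu^{it}q\gamma_\nu^{-it}=q\cos\vartheta t-p\sin\vartheta t$. Substituting in \eqref{cf},
\[
G(t)=\exp\Bigl(-\sum_{l=1,2}u_l^2\left(\nu_l-\bar\nu_l\cos\vartheta_lt\right)\Bigr).
\]
From \eqref{nubar},
\[
\frac{\bar\nu_l\vartheta_l^2}{\nu_l-\bar\nu_l}=\frac{\vartheta_l^2}{2\sinh^2(\vartheta_l/4)}\le8 .
\]
Together with $1-\cos x\le x^2/2$, this gives $G(t)\ge e^{-E-4Et^2}$. Also $\sech(\pi t)\ge e^{-\pi^2t^2/2}$. Evaluating the Gaussian integral in \eqref{Favg},
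\[
\avg{F_\Omega(A_m)}\ge\frac12\sqrt{\frac{2\pi}{\pi^2+8E}}\;e^{-E}.
\]
Since $\avg{A_m}=0$, the lower bound of Proposition~\ref{prop_chi} yields \eqref{gain}. The limit of $E$ is computed in Appendix~\ref{app_limit}.
\end{IEEEproof}

\vspace{2mm}
\emph{Proof of Theorem~\ref{thm_any}:}
Let $K_m=\sqrt{1+A_m}$. The state $K_m\psi_\nu K_m/w_m$ purifies $\rho_m$. As $K_m$ acts on the reference only, the channel maps this state to $K_m\Omega K_m/w_m$. The operators $K_m\Omega K_m$ and $\sqrt\Omega K_m^2\sqrt\Omega=\Omega[A_m]$ have the same nonzero eigenvalues. Therefore
\begin{equation}\label{icm}
I_c(\rho_m)=H\bigl(\Phi(\tilde\rho_m)/w_m\bigr)-H\bigl(\Omega[A_m]/w_m\bigr).
\end{equation}
Suppose that positive operators $\sigma_m$ of trace $w_m$ average to a state $\sigma$ of finite entropy. Expanding the relative entropy gives
\[
\avg{w_mH(\sigma_m/w_m)}=H(\sigma)-\avg{D(\sigma_m\|\sigma)}+\avg{w_m\log w_m}.
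\]
We apply this to both terms of \eqref{icm}, with $\sigma=\gamma_{\nu'}$ and $\sigma=\Omega$. The terms $\avg{w_m\log w_m}$ cancel, and we obtain the following instance of an identity of Schumacher and Westmoreland \cite{SW}:
\begin{equation}\label{balance}
\avg{w_mI_c(\rho_m)}=I_c(\gamma_\nu)+\avg{D(\Omega[A_m]\,\|\,\Omega)}-\avg{D(\Phi(\tilde\rho_m)\,\|\,\gamma_{\nu'})}.
\end{equation}
By \eqref{lsd}, the left-hand side is at most $C$. Substitute \eqref{loss} and \eqref{gain}, and let $\nu\to\infty$ with $\beta$ fixed. This gives \eqref{rate}. $\Box$

\vspace{2mm}
\emph{Proof of Theorem~\ref{thm_main}:}
If $8\sigma_Q^2\sigma_E^2>1$, the positive correction in \eqref{rate} has the smaller exponent. It then exceeds the negative correction for all large $\beta$, so $C>\HW$.

For $\tau\neq1$, \eqref{variances} reads
\[
\sigma_Q^2=\frac{|1-\tau|}{2\tau}(2N+1),\qquad
\sigma_E^2=\frac{|1-\tau|}{4\tau}\left(\sqrt{N+1}+\sqrt N\right)^2 .
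\]
Hence $\frac12\log(8\sigma_Q^2\sigma_E^2)=\Gamma(N)-\HW$. Appendix~\ref{app_margin} shows that $\Gamma(N)>0$, which proves the first part. For $\tau=1$ we have $\sigma_Q^2=\sigma_E^2=y$, which proves the second part.

For the third part, fix $N>0$. The equation $\HW=0$ has one solution with $\tau<1$ and one with $\tau>1$. At either solution, choose $\beta$ such that the right-hand side of \eqref{rate} is positive. With this $\beta$ it is continuous in $\tau$, so it remains positive when $\tau$ moves slightly away from $1$ and $\HW$ becomes negative. The same argument applies to $\tau=1$, with $y$ increasing from $1/e$. Here we use $1/e>1/\sqrt8$. $\Box$

\vspace{2mm}
The following remarks help to interpret the result.

1. \textbf{Role of the modulo operation.} A measurement of $\beta S$ in Gaussian noise, without folding, would leave the input Gaussian. With folding, the attenuation factor $a$ in \eqref{equiv} tends to $\mathbb E e^{i\beta Q}$, where $Q$ is Gaussian with variance $\sigma_Q^2$. It does not involve the unbounded variance of $S$. This is what allows a small but fixed gain to survive the limit $\nu\to\infty$.

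2. \textbf{Direction of the noise margin.} In \cite{KZ} the scaling is kept small enough for the decoder to undo the folding. Here it is made large, so that the receiver learns almost nothing about $M$. By \eqref{balance}, the rate increases whenever the environment learns more about $M$ than the receiver does.

3. \textbf{No side channel.} The outcome $M$ need not be communicated. By \eqref{balance}, some fixed $m$ is at least as good as the average. The improved rates are thus coherent informations of single-mode states of finite energy.

4. \textbf{Width of the range.} The margin is $\Gamma(1)\approx0.044$ at one thermal photon, where the first part of Theorem~\ref{thm_main} covers attenuators with $0.8\le\tau\le0.807$. It tends to $\log(\sqrt8/e)\approx0.040$ as $N\to\infty$. It tends to zero as $N\to0$, in agreement with \cite{Wolf}.

\section{Transmission over the Additive-Noise Channel}\label{sec_add}

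We now take $\tau=1$ and write $y=\sigma^2$. In this case the smoothing noise $U$ of \eqref{mlm} can be removed, and the two corrections become classical quantities. Folding both quadratures sharply gives a GKP code, decoded with its analog syndrome as in \cite{Fukui}.

Let $Z$ be a centered Gaussian variable with variance $\sigma^2$ and density $\varphi$, and let $h$ denote differential entropy. For $\ell>0$ define
\[
\varepsilon(\ell)=h(Z)-h(Z\bmod\ell),\qquad
\delta(\ell)=\log\ell-h(Z\bmod\ell).
\]
The first is the entropy of the overflow, that is, of the lattice point nearest to $Z$ given the folded value. The second is the divergence of the folded noise from the uniform distribution.

\begin{theorem}\label{thm_add}\textbf{(Rate with a sharp modulo operation)}
For an integer $d\ge2$, let $\beta=\sqrt{2\pi d}$. The square GKP code of dimension $d$, concatenated with an outer code, approaches the rate
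\begin{equation}\label{gkp}
\HW+2\left[\varepsilon(\beta)-\delta(2\pi/\beta)\right]
\end{equation}
whenever it is positive. For $d=4$ and $1/e\le\sigma^2\le1/2$, the expression \eqref{gkp} exceeds $\HW+10^{-5}$. In particular, $C>0$ for all $\sigma^2\le e^{-1+10^{-5}}$.
\end{theorem}

The numerical part rests on the following estimates.

\begin{lemma}\label{lem_add}\textbf{(Overflow and non-uniformity)}
Let $t=e^{-\sigma^2\beta^2/2}$, and assume that $2t+t^3<1$. Then
\begin{align}
\varepsilon(\beta)&\ge\frac{\sqrt{8\pi}\,\sigma}\beta\exp\left(-\frac{\beta^2}{8\sigma^2}-\frac{(8+\pi^2)\sigma^2}{2\beta^2}\right)-e^{-\beta^2/\sigma^2},\label{eps}\\
\delta(2\pi/\beta)&\le\frac{t^2}{1-2t-t^3}.\label{del}
\end{align}
\end{lemma}

\begin{IEEEproof}
Put $a_\pm=\varphi(Z\mp\beta)/\varphi(Z)$, so that $a_+a_-=e^{-\beta^2/\sigma^2}$. Since $(1+a_+)(1+a_-)\le(1+a_++a_-)(1+a_+a_-)$,
\[
\varepsilon(\beta)=\mathbb E\log\frac{\sum_k\varphi(Z+k\beta)}{\varphi(Z)}
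\ge\mathbb E\log(1+a_++a_-)\ge2\,\mathbb E\log(1+a_+)-e^{-\beta^2/\sigma^2}.
\]
The substitution $Z=\beta/2+\sigma^2u/\beta$ gives $a_+=e^u$ and
\[
\mathbb E\log(1+a_+)=\varphi(\beta/2)\frac{\sigma^2}\beta\int_{-\infty}^\infty e^{-u/2}\log(1+e^u)\,e^{-\sigma^2u^2/(2\beta^2)}\,du .
\]
For $0<s<1$ we have $\int e^{-su}\log(1+e^u)\,du=\pi/(s\sin\pi s)$. Evaluating this function and its second derivative at $s=1/2$, we find that the weight $e^{-u/2}\log(1+e^u)$ has mass $2\pi$ and normalized second moment $8+\pi^2$. Jensen's inequality now gives \eqref{eps}.

By Poisson summation, the density of $Z\bmod(2\pi/\beta)$ relative to the uniform density is $1+f$, where $f(x)=2\sum_{k\ge1}t^{k^2}\cos k\beta x$. The function $f$ has mean zero, mean square at most $2t^2/(1-t^6)$, and $\|f\|_\infty\le2t/(1-t^3)$. By Taylor's theorem,
\[
(1+f)\log(1+f)\le f+\frac{f^2}{2(1-\|f\|_\infty)} .
\]
Averaging over the cell gives \eqref{del}.
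\end{IEEEproof}

\vspace{2mm}
\emph{Proof of Theorem~\ref{thm_add}:}
Let $\ell=2\pi/\beta=\beta/d$. We use the following description of the code \cite{GKP}. The unitaries $e^{i\beta q}$ and $e^{i\beta p}$ commute. Their joint diagonalization identifies the mode with $L^2([-\ell/2,\ell/2)^2)\otimes\mathbb C^d$, where the first factor carries the residue $s=(q,p)\bmod\ell$. A displacement by $z\in\mathbb R^2$ moves the residue from $s$ to $s'=(s+z)\bmod\ell$. Up to a phase, it applies to $\mathbb C^d$ the generalized Pauli operator with label $k=(s+z-s')/\ell\bmod d$.

The encoder places its input in $\mathbb C^d$, and prepares the first factor in a fixed unit vector supported near $s=0$. The receiver measures $s'$. The result is a Pauli channel with classical side information at the receiver. For a maximally mixed input its coherent information is $\log d-H(k|s')$, and this rate is achievable \cite{Devetak}. As the support shrinks, the densities of $s+z$ modulo $\ell$ and modulo $\beta$ converge uniformly to those of $z$. The rate therefore tends to
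\[
\log d-2\left[h(Z\bmod\beta)-h(Z\bmod\ell)\right]
=\log(d\ell^2)-2h(Z)+2\left[\varepsilon(\beta)-\delta(\ell)\right].
\]
Since $d\ell^2=2\pi$ and $2h(Z)=\log(2\pi e\sigma^2)$, this equals \eqref{gkp}.

Now let $d=4$, so that $\beta^2=8\pi$. On $1/e\le\sigma^2\le1/2$, the first term of \eqref{eps} increases with $\sigma^2$, the subtracted term is less than $10^{-21}$, and the bound \eqref{del} decreases. It suffices to evaluate the first term of \eqref{eps} and the bound \eqref{del} at $\sigma^2=1/e$. The former is
\[
\exp\left(-\frac12-\pi e-\frac{8+\pi^2}{16\pi e}\right)>e^{-9.1706}>1.040\cdot10^{-4}.
\]
For the latter, $t^2=e^{-8\pi/e}<9.652\cdot10^{-5}$ and $t<0.00983$, so it is less than $0.985\cdot10^{-4}$. Twice the difference exceeds $10^{-5}$. Finally, $\HW\ge-10^{-5}$ for $\sigma^2\le e^{-1+10^{-5}}$, and $\HW>0$ for $\sigma^2<1/e$. $\Box$

\section{Discussion: Size of the Gain and Open Questions}\label{sec_disc}

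We have shown that the Holevo-Werner bound is not the quantum capacity of attenuators or amplifiers at any positive temperature, nor of the additive-noise channel, and that its zero is not the threshold.

The improvement that we prove is small. The constants of Theorem~\ref{thm_any} were chosen for a short proof, and at $\tau=1$, $y=1/e$ they certify a gain of less than $10^{-20}$ nats. The sharp modulo operation of Section~\ref{sec_add} raises this to $10^{-5}$, which is still far too small to be seen in a threshold simulation. Most of the interval $1/e<y<1/2$ remains undecided.

Our argument also gives nothing for quiet channels, where $8\sigma_Q^2\sigma_E^2\le1$. There the exponents of the two corrections no longer favor the gain. We do not know whether $C=\HW$ in that region, or whether lattices of higher dimension can enlarge the range of Theorem~\ref{thm_main}.

\appendices

\section{Bounds on the Relative Entropy}\label{app_chi}

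We prove Proposition~\ref{prop_chi}. Write $\rho=\sigma[A]$, so that $0\le\rho\le2\sigma$ and $\tr\rho=1+\tr\sigma A$. Let $(\lambda_j,e_j)$ and $(\omega_k,f_k)$ be the eigenpairs of $\rho$ and $\sigma$.

For the upper bound we express the relative entropy through the overlaps of the two bases, as in \cite{NS}, and use $\log x\le x-1$:
\[
D(\rho\|\sigma)=\sum_{j,k}|\langle e_j,f_k\rangle|^2\lambda_j\log\frac{\lambda_j}{\omega_k}
\le\sum_k\frac{\|\rho f_k\|^2}{\omega_k}-\tr\rho .
\]
Since $\rho f_k=\sqrt{\omega_k}\sqrt\sigma(1+A)f_k$, the last sum equals $\tr\sigma(1+A)^2$. The right-hand side is therefore $\tr\sigma A+\tr\sigma A^2$.

For the lower bound, define the Hermitian operator
\[
L=\int_{-\infty}^\infty\sigma^{it}A\sigma^{-it}\sech(\pi t)\,dt .
\]
By \eqref{sech}, $\|L\|\le1$ and $L_{jk}=2\sqrt{\omega_j\omega_k}A_{jk}/(\omega_j+\omega_k)$. Direct summation gives
\[
\tr(\rho-\sigma)L=\tr\sigma L^2=F_\sigma(A).
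\]
Measure $L$, and apply the data-processing inequality followed by the scalar inequality $u\log(u/v)\ge u\log z+u-vz$. With $z$ given by the outcome of $1+L/4$, we obtain
\[
D(\rho\|\sigma)\ge\tr\rho\log(1+L/4)+\tr\rho-\tr\sigma(1+L/4).
\]
Now $\log(1+x)\ge x-x^2$ for $|x|\le1/4$, and $\rho\le2\sigma$. Hence
\[
D(\rho\|\sigma)\ge\tr\sigma A+\tfrac14\tr(\rho-\sigma)L-\tfrac18\tr\sigma L^2=\tr\sigma A+\tfrac18F_\sigma(A).
\]

\section{The High-Energy Limit}\label{app_limit}

In the state $\Omega$, the quadratures of the reference have variance $\nu$, and those of the output have variance $\nu'$. The two $q$-quadratures have covariance $\sqrt\tau\,\bar\nu$, the two $p$-quadratures have covariance $-\sqrt\tau\,\bar\nu$, and all other covariances vanish. A two-mode squeezing diagonalizes such a covariance matrix. Comparing the difference and the sum of the variances, and the determinant of the $q$-block, gives
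\[
\nu_1-\nu_2=(1-\tau)\nu-y,\qquad
(\nu_1+\nu_2)\cosh2r=\nu+\nu',\qquad
\nu_1\nu_2=\nu y+\tau/4 .
\]
These relations imply
\[
\left(\nu_1^2-\tfrac14\right)\left(\nu_2^2-\tfrac14\right)=\left(\nu^2-\tfrac14\right)\left(y^2-\tfrac14(1-\tau)^2\right)>0 .
\]
Both $\nu_l$ are at least $1/2$ because $\Omega$ is a state, so both exceed $1/2$.

Let $\zeta(x)=x-\sqrt{x^2-1/4}$, which behaves as $1/(8x)$ for large $x$. Then $E=\beta^2[\zeta(\nu_1)\cosh^2r+\zeta(\nu_2)\sinh^2r]$. We let $\nu\to\infty$ in three cases.
\begin{itemize}
\item If $\tau<1$, then $\nu_1\sim(1-\tau)\nu$, $\nu_2\to y/(1-\tau)$ and $\sinh^2r\to\tau/(1-\tau)$.
\item If $\tau>1$, then $\nu_2\sim(\tau-1)\nu$, $\nu_1\to y/(\tau-1)$ and $\cosh^2r\to\tau/(\tau-1)$.
\item If $\tau=1$, then $\nu_1\sim\nu_2\sim\sqrt{\nu y}$ and $\cosh2r\sim\sqrt{\nu/y}$.
\end{itemize}
In the first two cases,
\[
\frac E{\beta^2}\to\frac\tau{|1-\tau|}\,\zeta\!\left(\frac y{|1-\tau|}\right)
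=\frac\tau{4\left(y+\sqrt{y^2-(1-\tau)^2/4}\right)}=\frac1{8\sigma_E^2}.
\]
In the third case $E/\beta^2\to1/(8y)$, which is again $1/(8\sigma_E^2)$.

Finally, $H(\gamma_x)=g(x-\frac12)=\log(ex)+o(1)$ as $x\to\infty$. In each of the three cases it follows that
\[
I_c(\gamma_\nu)=H(\gamma_{\nu'})-H(\gamma_{\nu_1})-H(\gamma_{\nu_2})\to\HW .
\]

\section{Positivity of the Margin}\label{app_margin}

We have $\Gamma(0)=0$ and $\Gamma(N)\to\log(\sqrt8/e)>0$ as $N\to\infty$. Put $x=1/(2N+1)\in(0,1)$. Then
\[
\Gamma'(N)=k(x):=x+\frac x{\sqrt{1-x^2}}-\log\frac{1+x}{1-x}.
\]
With $z=(1-x^2)^{-1/2}>1$,
\[
k'(x)=1+z^3-2z^2=(z-1)(z^2-z-1).
\]
Thus $k$ first decreases from $k(0)=0$ and then increases to $+\infty$. It changes sign exactly once, from negative to positive. Since $x$ decreases with $N$, the function $\Gamma$ first increases from zero and then decreases to its positive limit. Hence $\Gamma(N)>0$ for all $N>0$.

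\end{document}
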